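\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\id}{id}
\newcommand{\map}[3]{#1\colon #2 \to #3}
\newcommand{\setof}[2]{\{#1\colon #2\}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\restriction}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}

\title[The graded Fr\'echet space of almost universal disposition]
{A short construction of the graded Fr\'echet space of almost universal
disposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

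\begin{document}

\begin{abstract}
Bargetz, K\k{a}kol and Kubi\'s proved that the countable power of the
Gurari\u{\i} space $\GG$ admits a grading of almost universal disposition
for finite-dimensional graded Fr\'echet spaces, and that the resulting space
is unique and universal. Their proof starts from a universal operator on
$\GG$. We realize the same space as a space of scalar sequences with supremum
semi-norms, and obtain the extension property from the Hahn--Banach theorem,
for all semi-norms at once. The construction uses no universal operator, no
amalgamation and no Fra\"{\i}ss\'e theory, and it does not presuppose the
existence of $\GG$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By classical theorems of Banach--Mazur and Mazur--Orlicz, every separable
Banach space embeds into $\mathcal{C}[0,1]$ and every separable Fr\'echet
space embeds into $\mathcal{C}(\mathbb{R})$, see \cite{Rol}. One may ask for
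more, namely that partially defined embeddings can be continued.
Gurari\u{\i} \cite{Gur} found a separable Banach space $\GG$ in which this is
possible with arbitrarily small distortion:
\begin{enumerate}
\item[(G)] If $X\subseteq Y$ are finite-dimensional normed spaces and
$\eps>0$, then each isometric embedding $X\to\GG$ extends to an
$\eps$-isometric embedding $Y\to\GG$.
\end{enumerate}
According to Lusky \cite{Lus}, any separable Banach space with this property
is isometric to $\GG$. An elementary proof is due to Kubi\'s and Solecki
\cite{KS}.

Bargetz, K\k{a}kol and Kubi\'s \cite{BKK} showed that $\GG^\NN$, with a
suitable increasing sequence of semi-norms, plays the same role among graded
Fr\'echet spaces. The difficulty is that a single $\eps$ has to serve for
infinitely many semi-norms. They take from \cite{CGK} a universal projection
on $\GG$ with kernel isometric to $\GG$, sharpen its lifting property, and
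climb a tower of such projections, forming a push-out at each step. Later
Kawach and L\'opez-Abad \cite{KL} developed a Fra\"{\i}ss\'e theory of
multi-seminormed spaces and obtained the spaces of \cite{BKK} as
Fra\"{\i}ss\'e limits.

The purpose of this note is to give a direct proof. We consider sequences in
which most coordinates are prescribed absolutely convex combinations of
earlier ones. To extend an operator with values in such sequences, we extend
the exceptional coordinates by the Hahn--Banach theorem and let the recursion
compute the rest. The recursion increases none of the semi-norms, so no
induction over the semi-norms is needed. This proves that $\GG^\NN$ has a
grading of almost universal disposition (Theorems~\ref{thm:aud}
and~\ref{thm:main}). We also prove that it is the only separable graded
Fr\'echet space of this kind (Theorem~\ref{thm:unique}) and that it contains
all separable graded Fr\'echet spaces isometrically
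(Theorem~\ref{thm:universal}).

For a single norm, such recursions are the representing matrices of Lazar and
Lindenstrauss \cite{LL}, and the idea of producing $\GG$ from a matrix whose
columns are dense in the unit ball of $\ell_1$ belongs to that theory; see
also \cite{DKS}, where parts of a representing matrix are related to
$M$-ideals. Our contribution is the graded version of the matrix and the
extension argument of Section~\ref{sec:aud}. Section~\ref{sec:unique} follows
the method of \cite{KS}, as does the uniqueness proof in \cite{BKK}. It is
included to make the proof complete.

\section{Preliminaries}

The scalar field $\KK$ is $\mathbb{R}$ or $\mathbb{C}$, all maps are linear,
and $\NN=\{1,2,\dots\}$. A \emph{graded Fr\'echet space} is a Fr\'echet space
together with semi-norms $\norm{\cdot}_1\leq\norm{\cdot}_2\leq\dots$ which
generate its topology. Subspaces carry the restricted semi-norms. For a map
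$T$ between such spaces, $\norm{T}\leq c$ means that
$\norm{T(x)}_n\leq c\norm{x}_n$ for all $x$ and all $n$.

\begin{defi}[\cite{BKK}]
A map $f$ between graded Fr\'echet spaces is an \emph{$\eps$-isometric
embedding} if
\[
(1+\eps)^{-1}\norm{x}_n\leq\norm{f(x)}_n\leq(1+\eps)\norm{x}_n
\]
for all $x$ and $n$, and an \emph{isometric embedding} if this holds with
$\eps=0$. A graded Fr\'echet space $E$ is \emph{of almost universal
disposition} (for finite-dimensional graded Fr\'echet spaces) if, whenever
$X\subseteq Y$ are finite-dimensional graded Fr\'echet spaces and $\eps>0$,
each isometric embedding $X\to E$ extends to an $\eps$-isometric embedding
$Y\to E$.
\end{defi}

For finite-dimensional $X$, let $X_n^*$ be the dual of the normed space
$X/\ker\norm{\cdot}_n$. We view its elements as functionals on $X$ and write
$\norm{\cdot}_n$ also for its norm. The Hahn--Banach theorem will be used in
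two forms, the second being the bipolar theorem.
\begin{enumerate}
\item[(H1)] If $X\subseteq Y$, then each element of $X_n^*$ extends to an
element of $Y_n^*$ of the same norm.
\item[(H2)] If $\norm{x}_n=\sup_j|\xi_j(x)|$ for all $x\in X$, then the
absolutely convex hull of the functionals $\xi_j$ is dense in the unit ball
of $X_n^*$.
\end{enumerate}

We now define the space. Partition $\NN$ into infinite sets $L_1,L_2,\dots$,
called \emph{levels}, and put $I_n=L_1\cup\dots\cup L_n$. For $x\in\KK^\NN$
let
\[
\norm{x}_n=\sup_{i\in I_n}|x_i|\in[0,\infty].
\]
Let $A_n$ be the countable set of functionals on $\KK^\NN$ given by finite
sums $a(x)=\sum_{j\in I_n}\lambda_jx_j$, where $\sum_j|\lambda_j|\leq1$ and
the $\lambda_j$ have rational real and imaginary parts. For all $n$ and all
$i\in L_n$ choose $a_i\in A_n$ so that
\begin{enumerate}
\item[(A1)] $a_i(x)$ depends only on the coordinates $x_j$ with $j<i$;
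\item[(A2)] each $a\in A_n$ equals $a_i$ for infinitely many $i\in L_n$.
\end{enumerate}
To do so, list $A_n$ with every term repeated infinitely often, place the
terms one after another at sufficiently large indices in $L_n$, and put
$a_i=0$ at the unused indices.

By (A1), the map $\Delta(x)=(x_i-a_i(x))_{i\in\NN}$ is a bijection of
$\KK^\NN$. Denote the support of $\Delta(x)$ by
\[
D(x)=\setof{i\in\NN}{x_i\neq a_i(x)}.
\]
If $i\in I_n\setminus D(x)$, then $x_i$ is an absolutely convex combination
of coordinates $x_j$ with $j\in I_n$ and $j<i$. Induction on $i$ therefore
gives the \emph{maximum principle}
\begin{equation}\label{eq:max}
\norm{x}_n=\sup\setof{|x_i|}{i\in D(x)\cap I_n}
\qquad(\sup\emptyset=0).
\end{equation}

Let $V_n$ consist of those $x$ for which $D(x)$ is a finite subset of $L_n$.
This is a linear space of countable dimension. By \eqref{eq:max}, its
elements are bounded and vanish on $I_k$ for $k<n$. Let $G_n$ be the closure
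of $V_n$ in $\ell_\infty$, and set
\[
\EE=\Bigl\{\,\sum_{n=1}^\infty x^n\colon x^n\in G_n\text{ for all }n\Bigr\}
\subseteq\KK^\NN .
\]
In each coordinate these sums have only finitely many non-zero terms.

\begin{lemma}\label{lem:product}
If $x=\sum_k x^k$ with $x^k\in G_k$, then for all $n$
\begin{equation}\label{eq:partial}
\norm{x}_n=\norm{x^1+\dots+x^n}_\infty
\quad\text{and}\quad
\norm{x^n}_\infty\leq2\norm{x}_n .
\end{equation}
Hence summation is a linear homeomorphism of $\prod_nG_n$ onto
$(\EE,\{\norm{\cdot}_n\}_{n\in\NN})$, and the latter is a separable graded
Fr\'echet space. It contains every $x\in\KK^\NN$ such that $D(x)$ meets each
level in a finite set.
\end{lemma}

\begin{proof}
On $I_n$ the sequence $x$ agrees with $s=x^1+\dots+x^n$. If $x^k\in V_k$ for
$k\leq n$, then $D(s)\subseteq I_n$, so \eqref{eq:max} gives
$\norm{s}_m=\norm{s}_n$ for all $m\geq n$, that is,
$\norm{s}_\infty=\norm{s}_n$. By continuity this remains true for
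$x^k\in G_k$. The inequality in \eqref{eq:partial} follows by subtracting two
consecutive partial sums.

For the last assertion define $x^n\in V_n$ by
$\Delta(x^n)=1_{L_n}\cdot\Delta(x)$. Then $\Delta(\sum_nx^n)=\Delta(x)$, and
so $x=\sum_nx^n$.
\end{proof}

Below, $x^n\in G_n$ denotes the $n$th \emph{component} of $x\in\EE$ and
$x_i\in\KK$ its $i$th \emph{coordinate}. The same notation is used for maps
into $\EE$.

\section{Almost universal disposition}\label{sec:aud}

We first verify the extension property of $\EE$. The identification of $\EE$
with $\GG^\NN$ will then be a consequence.

\begin{theorem}\label{thm:aud}
The graded Fr\'echet space $\EE$ is of almost universal disposition.
\end{theorem}

\begin{proof}
Let $X\subseteq Y$ be finite-dimensional graded Fr\'echet spaces, let
$\map fX\EE$ be an isometric embedding and let $\eps>0$. Define $\delta>0$ by
$1-4\delta=(1+\eps)^{-1}$.

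\emph{Step 1: splitting off a small map.} Fix $n$. By \eqref{eq:partial}, the
component $f^n$ is a finite sum $f^n(x)=\sum_s\xi_s(x)u_s$ with
$\xi_s\in X_n^*$ and $u_s\in G_n$. Extend each $\xi_s$ to an element of
$Y_n^*$, and take $v_s\in V_n$ so close to $u_s$ that
\[
h^n(y)=\sum_s\xi_s(y)(u_s-v_s)
\quad\text{satisfies}\quad
\norm{h^n(y)}_\infty\leq2^{-n}\delta\norm{y}_n
\]
for all $y\in Y$. As the semi-norms of $Y$ increase, the map
$\map{h=\sum_nh^n}Y\EE$ has $\norm h\leq\delta$. Put $p=f-h\rest X$. Then
$\norm p\leq1+\delta$ and $p^n(X)$ is a finite-dimensional subspace of $V_n$.
Hence the set
\[
D=\setof{i\in\NN}{p_i\neq a_i\circ p}
\]
meets each level in a finite set.

\emph{Step 2: extending finitely many coordinates on each level.} Fix $n$.
For $i\in D\cap L_n$ use (H1) to extend $p_i$ to $q_i\in Y_n^*$ with
$\norm{q_i}_n\leq1+\delta$.

Next, let $\Phi_n$ be a finite $\delta$-net in the unit ball of $Y_n^*$, and
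let $\varphi\in\Phi_n$. Since $\norm x_n=\sup_{j\in I_n}|f_j(x)|$ on $X$,
(H2) gives $a\in A_n$ with $\norm{a\circ f-\varphi\rest X}_n\leq\delta$, and
then $\norm{a\circ p-\varphi\rest X}_n\leq2\delta$. By (A2) we can pick
$i\in L_n\setminus D$ with $a_i=a$, using different indices for different
$\varphi\in\Phi_n$. For this index $p_i=a\circ p$. Extending
$p_i-\varphi\rest X$ by (H1) and adding $\varphi$, we obtain an extension
$q_i\in Y_n^*$ of $p_i$ with
\begin{equation}\label{eq:near}
\norm{q_i-\varphi}_n\leq2\delta .
\end{equation}
Let $J\supseteq D$ be the set of all indices treated in this step. For every
$n$ the set $J\cap L_n$ is finite, and $\norm{q_i}_n\leq1+2\delta$ for
$i\in J\cap L_n$.

\emph{Step 3: recursion.} For $y\in Y$ define the remaining coordinates of
$q(y)\in\KK^\NN$ recursively by
\[
q_i(y)=a_i(q(y)),\qquad i\notin J,
\]
which makes sense by (A1). Since $p$ obeys the same recursion,
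$q\rest X=p$. Since $D(q(y))\subseteq J$, Lemma~\ref{lem:product} gives
$q(y)\in\EE$, and \eqref{eq:max} gives
\[
\norm{q(y)}_n\leq\max_{k\leq n}\,(1+2\delta)\norm y_k=(1+2\delta)\norm y_n .
\]
On the other hand, $|\varphi(y)|\geq(1-\delta)\norm y_n$ for some
$\varphi\in\Phi_n$, so $\norm{q(y)}_n\geq(1-3\delta)\norm y_n$ by
\eqref{eq:near}. Thus $g=q+h$ extends $f$ and
\[
(1-4\delta)\norm y_n\leq\norm{g(y)}_n\leq(1+3\delta)\norm y_n
\]
for all $y$ and $n$. By the choice of $\delta$, it is an $\eps$-isometric
embedding.
\end{proof}

\begin{theorem}\label{thm:main}
The product topology of $\GG^\NN$ is generated by an increasing sequence of
semi-norms under which $\GG^\NN$ is isometric to $\EE$, and so is of almost
universal disposition. The $n$th semi-norm is a norm on the first $n$
factors, and with this norm $\GG^n$ is isometric to $\GG$.
\end{theorem}

\begin{proof}
For $m\leq n$, the subspace $H=G_m+\dots+G_n$ of $\ell_\infty$ is a separable
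Banach space by \eqref{eq:partial}. In view of Lemma~\ref{lem:product} and the
uniqueness of $\GG$ (\cite{Lus}, or Remark~\ref{rem:variants} below), it
suffices to show that $H$ satisfies (G), and to apply this with $m=n$ and with
$m=1$.

Let $X\subseteq Y$ be finite-dimensional normed spaces and let $\map fXH$ be
isometric. Grade $Y$ by setting $\norm y_k=0$ for $k<m$ and
\[
\norm y_k=\inf_{x\in X}\bigl\{\norm{f(x)}_k+\norm{y-x}\bigr\}
\quad\text{for }k\geq m .
\]
We have $\norm{f(x)}_k=0$ for $k<m$, and $\norm{f(x)}_k\leq\norm x$ for all
$k$, with equality for $k\geq n$. Therefore $\norm x_k=\norm{f(x)}_k$ on $X$
for all $k$, and $\norm y_n=\norm y$ on $Y$. Theorem~\ref{thm:aud} extends $f$
to an $\eps$-isometric embedding $\map gY\EE$. By \eqref{eq:partial},
$g^k=0$ for $k<m$, and $\map{g^m+\dots+g^n}YH$ is an $\eps$-isometric
embedding of normed spaces which extends $f$.
\end{proof}

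\section{Uniqueness and universality}\label{sec:unique}

The arguments of this section use only the extension property and not the
particular form of $\EE$. Uniqueness is the case $X=\{0\}$ of the following
statement.

\begin{theorem}\label{thm:unique}
Let $E$ and $F$ be separable graded Fr\'echet spaces of almost universal
disposition and let $\eps>0$. For each $\eps$-isometric embedding $\map fXF$
of a finite-dimensional subspace $X\subseteq E$ there is a bijective isometry
$\map uEF$ with $\norm{u\rest X-f}\leq3\eps$.
\end{theorem}

Both this theorem and universality rest on one lemma. It goes back to
\cite{KS}, the formula in its proof is from \cite{Gar}, and the graded version
appears in \cite{BKK}.

\begin{lemma}\label{lem:return}
Let $E$ be of almost universal disposition, let $X\subseteq E$ and $Y$ be
finite-dimensional graded Fr\'echet spaces, and let $\eps,\delta>0$. For each
$\eps$-isometric embedding $\map fXY$ there is a $\delta$-isometric embedding
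$\map gYE$ with $\norm{gf-\id_X}\leq2\eps$.
\end{lemma}

\begin{proof}
We may assume $\delta\leq1$. Define increasing semi-norms on $X\oplus Y$ by
\[
\norm{(x,y)}_n=\inf_{w\in X}
\bigl\{\norm{x+w}_n+\norm{y-f(w)}_n+\eps\norm w_n\bigr\}.
\]
Note that $(1-\eps)\norm w_n\leq\norm{f(w)}_n\leq(1+\eps)\norm w_n$. So the
expression in braces is at least $\norm{x+w}_n+\norm w_n\geq\norm x_n$ if
$y=0$, and at least $\norm{f(w)}_n+\norm{y-f(w)}_n\geq\norm y_n$ if $x=0$.
These bounds are attained at $w=0$, hence both summands are embedded
isometrically. As also $\norm{(x,y)}_n\geq\min\{1,\eps\}\norm x_n$, the
semi-norms separate points. Extend $(x,0)\mapsto x$ to a $\delta$-isometric
embedding $\map e{X\oplus Y}E$ and let $g(y)=e(0,y)$. The choice $w=x$ yields
\[
\norm{gf(x)-x}_n=\norm{e(-x,f(x))}_n\leq(1+\delta)\eps\norm x_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
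Put $\eps_0=\eps$ and $\eps_k=2^{-k}\eta$ for $k\geq1$, with $\eta>0$ so small
that the numbers
\[
c_k=2\eps_k(1+\eps_{k+2})+2\eps_{k+1}(1+\eps_k),\qquad k\geq0,
\]
have sum at most $3\eps$. Starting from $X_0=X$ and $f_0=f$, apply
Lemma~\ref{lem:return} alternately in $E$ and in $F$. This gives
finite-dimensional subspaces $X_k$, of $E$ for even $k$ and of $F$ for odd
$k$, and $\eps_k$-isometric embeddings $\map{f_k}{X_k}{X_{k+1}}$ with
$\norm{f_{k+1}f_k-\id}\leq2\eps_k$. At each step $X_{k+1}$ may be any
finite-dimensional subspace containing $f_k(X_k)$. So we can arrange that
$X_k\subseteq X_{k+2}$ and that the two chains have dense unions in $E$ and
$F$. On $X_k$ we have
\[
f_{k+2}-f_k=f_{k+2}(\id-f_{k+1}f_k)+(f_{k+2}f_{k+1}-\id)f_k ,
\]
whence $\norm{f_{k+2}\rest X_k-f_k}\leq c_k$. Thus the even and the odd maps
converge pointwise on these unions. The limits extend to isometric embeddings
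$\map uEF$ and $\map vFE$, and $\norm{u\rest X-f}\leq3\eps$. For even $k$,
\[
\norm{vf_k-\id_{X_k}}\leq2\eps_k+(1+\eps_k)\sum_{j>k}c_j .
\]
Letting $k\to\infty$ we get $vu=\id_E$, and in the same way $uv=\id_F$.
\end{proof}

\begin{theorem}\label{thm:universal}
Every separable graded Fr\'echet space embeds isometrically into $\EE$. In
particular, every separable Fr\'echet space is isomorphic to a closed subspace
of $\GG^\NN$.
\end{theorem}

\begin{proof}
Take finite-dimensional subspaces $\{0\}=X_0\subseteq X_1\subseteq\dots$ with
dense union in the given space, and put $f_0=0$. Given a $2^{-k}$-isometric
embedding $\map{f_k}{X_k}\EE$, apply Lemma~\ref{lem:return} to
$\map{f_k^{-1}}{f_k(X_k)}{X_{k+1}}$. We obtain a $2^{-k-1}$-isometric embedding
$\map{f_{k+1}}{X_{k+1}}\EE$ with $\norm{f_{k+1}\rest X_k-f_k}\leq2^{2-k}$. The
pointwise limit on $\bigcup_kX_k$ extends to the required isometric embedding.
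\end{proof}

\section{Final remarks}

The proof is now complete. We add a comparison with the particular semi-norms
chosen in \cite{BKK}. These are defined in terms of a non-expansive operator
$\map\pi\GG\GG$ which has a bounded right inverse $\sigma$ and the following
property, see \cite{CGK,GK}.
\begin{enumerate}
\item[($\ddagger$)] Let $X\subseteq Y$ be finite-dimensional normed spaces,
$\map fX\GG$ isometric, and $\map TY\GG$ non-expansive with $T\rest X=\pi f$.
For each $\delta>0$ there is a $\delta$-isometric embedding $\map gY\GG$ with
$\norm{g\rest X-f}\leq\delta$ and $\norm{\pi g-T}\leq\delta$.
\end{enumerate}
In \cite{BKK} each $\GG^n$ is identified with $\GG$ in such a way that the
projection $\GG^{n+1}\to\GG^n$ becomes $\pi$. The graded space considered
there is thus
\[
\EE_\pi=\setof{x\in\GG^\NN}{\pi(x_{n+1})=x_n\text{ for all }n},
\qquad\norm x_n=\norm{x_n}.
\]
It can be identified with $\EE$ without appealing to the results of
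\cite{BKK}. We follow the induction of that paper, with a maximum of two
semi-norms in place of the push-out.

\begin{prop}
For every such $\pi$, the space $\EE_\pi$ is of almost universal disposition,
and hence isometric to $\EE$.
\end{prop}

\begin{proof}
In ($\ddagger$) one can require $g\rest X=f$ and $\pi g=T$. Indeed, fix a
projection $\rho$ of $Y$ onto $X$, put $g'=g+(f-g)\rho$, and replace $g$ by
$g'+\sigma(T-\pi g')$. This changes $g$ by at most
$\delta(\norm\rho+\norm\sigma+\norm\sigma\norm\rho)$ in norm, and $\delta$ is
arbitrary.

Now let $X\subseteq Y$ be finite-dimensional graded Fr\'echet spaces and let
$\map{f=(f_n)_n}X{\EE_\pi}$ be isometric. Fix $1<r_1<r_2<\dots<1+\eps$. We need
extensions $\map{g_n}Y\GG$ of the maps $f_n$ with $\pi g_{n+1}=g_n$ and
\[
r_n^{-1}\norm y_n\leq\norm{g_n(y)}\leq r_n\norm y_n .
\]
Condition (G), applied to $Y/\ker\norm\cdot_1$, gives $g_1$. Given $g_n$, the
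semi-norm $|y|=\max\{\norm y_{n+1},\norm{g_n(y)}\}$ lies between
$\norm y_{n+1}$ and $r_n\norm y_{n+1}$, equals $\norm y_{n+1}$ on $X$, and makes
$g_n$ non-expansive. The exact form of ($\ddagger$), applied to
$Y/\ker|\cdot|$ with $T=g_n$ and $1+\delta=r_{n+1}/r_n$, gives $g_{n+1}$. The
last assertion follows from Theorem~\ref{thm:unique}.
\end{proof}

\begin{rem}\label{rem:variants}
The proofs in Section~\ref{sec:unique} never compare two different semi-norms.
Read with a single norm, they are the proofs from \cite{KS} that $\GG$ is
unique and universal, and they are valid over both scalar fields. They also
apply unchanged to Fr\'echet spaces with a fixed sequence of semi-norms which
is not required to increase. In that class the space of almost universal
disposition is $\GG^\NN$ with the semi-norms $x\mapsto\norm{x_n}$. As observed
in \cite{BKK}, this is seen by applying (G) to $Y/\ker\norm\cdot_n$ for each
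$n$ separately.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BKK}
C.~Bargetz, J.~K\k{a}kol and W.~Kubi\'s,
\emph{A separable Fr\'echet space of almost universal disposition},
J. Funct. Anal. 272 (2017), 1876--1891; arXiv:1603.06361.

\bibitem{CGK}
F.~Cabello S\'anchez, J.~Garbuli\'nska-W\k{e}grzyn and W.~Kubi\'s,
\emph{Quasi-Banach spaces of almost universal disposition},
J. Funct. Anal. 267 (2014), 744--771.

\bibitem{DKS}
S.~Dutta, D.~Khurana and A.~Sensarma,
\emph{Representing matrices, $M$-ideals and tensor products of $L_1$-predual
spaces}, Extracta Math. 33 (2018), 33--50.

\bibitem{Gar}
J.~Garbuli\'nska-W\k{e}grzyn,
\emph{Isometric uniqueness of a complementably universal Banach space for
Schauder decompositions}, Banach J. Math. Anal. 8 (2014), 211--220.

\bibitem{GK}
J.~Garbuli\'nska-W\k{e}grzyn and W.~Kubi\'s,
\emph{A note on universal operators between separable Banach spaces},
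RACSAM 114 (2020), article 148; arXiv:1912.13312.

\bibitem{Gur}
V.~I. Gurari\u{\i},
\emph{Spaces of universal disposition, isotropic spaces and the Mazur problem
on rotations of Banach spaces}, Sibirsk. Mat. Zh. 7 (1966), 1002--1013.

\bibitem{KL}
J.~K. Kawach and J.~L\'opez-Abad,
\emph{Fra\"{\i}ss\'e and Ramsey properties of Fr\'echet spaces},
arXiv:2103.11049.

\bibitem{KS}
W.~Kubi\'s and S.~Solecki,
\emph{A proof of uniqueness of the Gurari\u{\i} space},
Israel J. Math. 195 (2013), 449--456; arXiv:1110.0903.

\bibitem{LL}
A.~J. Lazar and J.~Lindenstrauss,
\emph{Banach spaces whose duals are $L_1$ spaces and their representing
matrices}, Acta Math. 126 (1971), 165--193.

\bibitem{Lus}
W.~Lusky,
\emph{The Gurarij spaces are unique},
Arch. Math. (Basel) 27 (1976), 627--635.

\bibitem{Rol}
S.~Rolewicz,
\emph{Metric Linear Spaces}, PWN, Warsaw, 1972.

\end{thebibliography}

\end{document}
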